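\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Bernoulli-Anderson Localization]{A Short Proof of
Localization for One Dimensional, Continuum, Bernoulli-Anderson Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Sims, and Stolz that one
dimensional continuum Anderson models with bounded, non-constant couplings
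exhibit exponential localization and, off a discrete set of energies, strong
dynamical localization. The time evolution between two cells is bounded by an
energy integral of a product of two resolvent norms. Resampling makes the two
factors independent, and a fractional moment bound then makes the integral
exponentially small. Every probabilistic estimate concerns one energy at a
time, and neither multiscale analysis nor an elimination of double resonances
is needed.
\end{abstract}

\maketitle

\section{Introduction}

For one dimensional Anderson models, the theory of random matrix products
describes the solutions of the Schr\"odinger equation at any fixed energy.
Localization concerns the eigenvalues, which are themselves random. If the
coupling constants have a density, spectral averaging leads from the first
kind of statement to the second. If they are Bernoulli variables it does not.
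This case was settled by multiscale analysis, on the lattice by Carmona, Klein,
and Martinelli \cite{CKM} and in the continuum by Damanik, Sims, and Stolz
\cite{DSS}.

In this paper we prove the results of \cite{DSS}, under the same hypotheses, by
a direct argument. Consider on $L^2(\R)$ the operator
\begin{equation}\label{model}
H=H_\omega=-\frac{d^2}{dx^2}+V,\qquad
V(x)=V_{\rm per}(x)+\sum_{n\in\Z}q_n(\omega)f(x-n).
\end{equation}
Here $V_{\rm per}\in L^1_{\rm loc}$ is real and $1$-periodic, and $f\in L^1$ is
real, non-zero, and supported in $[-1/2,1/2]$. The $q_n$ are i.i.d.\ real
random variables whose law $\mu$ has bounded support and is not a point mass.
We write $P_I$ for the spectral projection of $H$ onto $I$ and $X$ for the
position operator. A set is called discrete if it has no accumulation point in
$\R$.

\begin{Theorem}[Exponential Localization]\label{exploc}
With probability one, the spectrum of $H_\omega$ is pure point and every
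eigenfunction of $H_\omega$ decays exponentially at $\pm\infty$.
\end{Theorem}

\begin{Theorem}[Strong Dynamical Localization]\label{dynloc}
There is a discrete set $M\subset\R$ with the following property. If
$I\subset\R\setminus M$ is a compact interval, $K\subset\R$ is compact, and
$p>0$, then
\[
\E\Big\{\sup_{t\in\R}\big\|\,|X|^pe^{-itH_\omega}P_I\,\chi_K\big\|\Big\}<\infty .
\]
\end{Theorem}

Both theorems follow from one stronger estimate. After a translation by $1/2$,
which affects neither of them, we may assume that $\supp f\subset[0,1]$. Let
$\chi_n$ be the characteristic function of the cell $J_n=[n,n+1]$.

\begin{Theorem}\label{main}
There is a discrete set $M\subset\R$ such that, for each compact interval
$I\subset\R\setminus M$, one can find $C,c>0$ and random variables $Q_{jk}$,
$j,k\in\Z$, with
\[
\E\,Q_{jk}\le Ce^{-c|j-k|}
\]
and, almost surely, $\|\chi_jh(H_\omega)\chi_k\|\le Q_{jk}$ for all Borel
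functions $h$ with $|h|\le 1_I$.
\end{Theorem}

The idea is as follows. For $z=E+i\eta$ let
$Y_j=\sqrt\eta\,\|(H-z)^{-1}\chi_j\|_{\HS}$, where $\|\cdot\|_{\HS}$ is the
Hilbert--Schmidt norm. Then $Y_j^2$ is the spectral density of the cell $J_j$,
smoothed on the scale $\eta$. For every small $\eta$, the spectral theorem gives
\begin{equation}\label{overlap}
\|\chi_jh(H)\chi_k\|\le 2\int_IY_jY_k\,dE .
\end{equation}
We take $\eta=e^{-\varepsilon|j-k|}$ with $\varepsilon$ small. At this
resolution $Y_j$ and $Y_k$ are independent up to an exponentially small error,
so the right side has mean about $2\int_I(\E Y_0)^2\,dE$. Now for $0<s<1$,
\[
(\E Y_0)^2\le \E Y_0^{s}\cdot\E Y_0^{2-s}.
\]
The second factor has a bounded integral over $I$ for deterministic reasons.
The first is $O(\eta^{s/2})$ by a fractional moment bound on the Green's
function. For small $s$, that bound follows in a few lines from the growth of
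the transfer matrices, even for Bernoulli couplings.

Several simplifications of \cite{CKM,DSS} are known. Bucaj et al.\ \cite{B2}
shortened the proof of positivity of the Lyapunov exponent in the continuum.
They treat square integrable single site potentials and point out that
localization can then be derived as on the lattice. For lattice models,
single-scale proofs of localization were given by Bucaj et al.\ \cite{B1},
Jitomirskaya and Zhu \cite{JZ}, Gorodetski and Kleptsyn \cite{GK}, and Macera
and Sodin \cite{MS}. Exponential decay in expectation was obtained in
\cite{GZ,R}. These proofs start from a large deviation theorem, and they then
control all energies of an interval simultaneously, typically by showing that
the resonant energies of two distant boxes are unlikely to meet. That step is
replaced here by \eqref{overlap} and Fubini's theorem. We use no finite volume
operators, no counting of eigenvalues or resonant intervals, no generalized
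eigenfunctions, and no regularity of the Lyapunov exponent or of the density of
states. On the other hand, we do not identify the rate of decay with the
Lyapunov exponent, as the single-scale proofs do.

Fractional moments were introduced in \cite{AM}. For one dimensional continuum
models whose couplings have a bounded density, they were estimated through
transfer matrices by Hamza, Sims, and Stolz \cite{HSS}. On the lattice it is
known that fractional moment bounds in finite boxes imply localization without
spectral averaging. See Elgart, Tautenhahn, and Veseli\'c \cite{ETV} and, for
dynamical localization, Elgart, Shamis, and Sodin \cite{ESS}, which is the
closest precedent for the conclusion of our Section~\ref{decsec}; see also
\cite{Ch}. Energy integrals of squared resolvents were used by Graf \cite{Graf},
and resampling is a familiar decoupling device \cite{AENSS}. The smallness of
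\eqref{overlap} can be viewed as a quantitative form of the mutual singularity
of the spectral measures of independent samples, found by Deift and Simon
\cite{DeS}. What is new here, as far as we know, is the argument of
Section~\ref{decsec} and the resulting route to the theorems.

The paper is organized as follows. In Section~\ref{growthsec} we define $M$ and
bound negative moments of the transfer matrices, following ideas of
\cite{B2,CKM}. Section~\ref{fmsec} contains the fractional moment estimate and
Section~\ref{decsec} the proof of Theorem~\ref{main}. Theorems~\ref{exploc} and
\ref{dynloc} are deduced in Section~\ref{proofsec}. The appendices give short
proofs of the classical results that we need, including the theorems of Borg
and Marchenko and of Furstenberg. Beyond this we rely only on textbook spectral
theory \cite{T}.

Throughout, we discard the null set on which some $q_n\notin\supp\mu$, and we
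assume that $I$ has positive length $|I|$. The positive constants $C$ and $c$
depend only on the model and on $I$, and they may change from line to line.

\section{Growth of the Transfer Matrices}\label{growthsec}

For $z\in\C$, let $T_z(x,y)$ be the matrix that maps $(u(y),u'(y))^t$ to
$(u(x),u'(x))^t$ for the solutions of $-u''+Vu=zu$. Then
$T_z(n+1,n)=g(z,q_n)$, where $g$ is jointly continuous, entire in $z$, and in
${\rm SL}(2,\R)$ for real $z$. By Gronwall's lemma there is a constant $L>1$
such that, for all $z$ within distance $1$ of $I$,
\begin{equation}\label{gronwall}
\|T_z(x,y)\|\le L\qquad\text{whenever $x$ and $y$ lie in the same cell.}
\end{equation}

\subsection{The exceptional set}
Fix $a\ne b$ in $\supp\mu$ and put $A=g(z,a)^2$, $B=g(z,b)^2$. Let $M$ be the
set of real zeros of the entire function
\[
F(z)=\det(AB-BA).
\]
The next lemma is a variant of the argument in \cite{B2}.

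\begin{Lemma}\label{except}
The set $M$ is discrete. If $E\in\R\setminus M$, then no probability measure on
the projective line $P(\R^2)$ is invariant under both $g(E,a)$ and $g(E,b)$.
\end{Lemma}

\begin{proof}
Suppose that $F\equiv0$. By \eqref{asymp} we have
$\tr g(\kappa^2,a)=2\cos\kappa+O(1/\kappa)$ as $\kappa\to+\infty$, so
$0<\tr g(E,a)<2$ on some interval of energies. There $|\tr A|<2$, and $A$ is a
rotation in a suitable real basis. The commutator of a rotation with a real
matrix is symmetric and traceless, hence zero if it is singular. Thus $AB=BA$
on the interval, and by analyticity for all $z$. These two products are the
transfer matrices across $[0,4]$ for the couplings $(b,b,a,a)$ and $(a,a,b,b)$.
Lemma~\ref{borg} gives $(a-b)f=0$, a contradiction. So $M$ is discrete.

Now let $\nu$ be a probability measure invariant under the group $\mathcal G$
generated by $g(E,a)$ and $g(E,b)$. We show that $F(E)=0$. If $\mathcal G$ is
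bounded, it preserves an inner product and is therefore abelian. Otherwise
there are $h_i\in\mathcal G$ such that $h_i/\|h_i\|$ tends to a matrix $h$ of
rank one. The $h_i$ move every direction other than $\ker h$ towards $\ran h$,
so $\nu\{\ran h\}\ge1-\nu\{\ker h\}$. Hence $\nu$ has one or two atoms of mass
at least $1/2$. The group permutes them, so the squares $A$ and $B$ fix them. A
common eigenvector of $A$ and $B$ lies in the kernel of $AB-BA$.
\end{proof}

\subsection{Negative moments}
From now on $I\subset\R\setminus M$ is a fixed compact interval. The following
is the argument of \cite[Lemma~5.1]{CKM}, carried over to complex energies.

\begin{Proposition}\label{negmom}
There are $s\in(0,1)$ and $0<\eta_0\le\min\{1,|I|/2\}$ such that
\[
\E\,|T_z(k,j)v|^{-s}\le Ce^{-c|k-j|}
\]
for all $j,k\in\Z$, all unit vectors $v\in\C^2$, and all $z$ in
\[
D=\{E+i\eta:\ E\in I,\ 0<\eta\le\eta_0\}.
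\]
\end{Proposition}

\begin{proof}
Let $k\ge j$. The other case is the same with $g^{-1}$ in place of $g$. Fix
$E\in I$. By Lemma~\ref{except} and Theorem~\ref{furst}, there are $n\in\N$ and
$\beta>0$ with $\E\log|T_E(n,0)v|\ge\beta$ for all real unit vectors $v$. This
extends to complex unit vectors, because the logarithm is concave and
$|Tv|^2=|T\re v|^2+|T\im v|^2$ for real $T$. Since $e^{-t}\le1-t+t^2$ for
$|t|\le1$, we get for small $s>0$
\[
\E\,|T_E(n,0)v|^{-s}\le1-s\beta+(sn\log L)^2<1 .
\]
By uniform continuity there is $\rho<1$ with $\E|T_z(n,0)v|^{-s}\le\rho$ for
all unit $v$ and all $z$ in a complex neighborhood of $E$. Conditioning on
successive blocks of $n$ cells gives, for these $z$,
\[
\E\,|T_z(k,j)v|^{-s}\le L^{ns}\rho^{\lfloor(k-j)/n\rfloor}.
\]
Finitely many such neighborhoods cover $I$. By Jensen's inequality we may use
the smallest of their exponents $s$ in all of them.
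\end{proof}

\section{The Fractional Moment Estimate}\label{fmsec}

We recall some facts from Weyl theory \cite[Chapter~9]{T}. The operator $H$ is
in the limit point case at $\pm\infty$. In particular its eigenvalues are
simple. For $\im z>0$ there are non-zero solutions $\psi_\pm$ of $-u''+Vu=zu$,
unique up to a factor, which are square integrable at $\pm\infty$. Write
$\Psi_\pm=(\psi_\pm,\psi_\pm')^t$. The direction of $\Psi_-(j)$ is a measurable
function of $(q_n)_{n<j}$, and that of $\Psi_+(j)$ is a measurable function of
$(q_n)_{n\ge j}$. The resolvent $R_z=(H-z)^{-1}$ has the symmetric kernel
\begin{equation}\label{green}
G_z(x,y)=\frac{\psi_-(x)\psi_+(y)}{\det(\Psi_+,\Psi_-)},\qquad x\le y,
\end{equation}
where the determinant is a non-zero constant. Set
\[
\Gamma_{jk}=\Gamma_{kj}=\sup\{|G_z(x,y)|:\ x\in J_j,\ y\in J_k\}.
\]

\begin{Theorem}\label{fm}
There is $s\in(0,1)$ such that $\E\,\Gamma_{jk}^{\,s}\le Ce^{-c|j-k|}$ for all
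$j,k\in\Z$ and all $z\in D$.
\end{Theorem}

\begin{proof}
Let $j\le k$. The matrix $T_z(k,j)$ depends only on $q_j,\dots,q_{k-1}$, so it
is independent of the directions of $\Psi_-(j)$ and $\Psi_+(k)$.
Proposition~\ref{negmom} therefore gives
\begin{equation}\label{weyl}
\E\left(\frac{|\Psi_-(j)|}{|\Psi_-(k)|}\right)^{s}
+\E\left(\frac{|\Psi_+(k)|}{|\Psi_+(j)|}\right)^{s}\le Ce^{-c(k-j)} .
\end{equation}
Normalize $|\Psi_\pm(k)|=1$ and put $d=|\det(\Psi_+,\Psi_-)|\in(0,1]$. By
\eqref{gronwall} and \eqref{green},
\begin{equation}\label{gamma}
\Gamma_{jk}\le L^2\,|\Psi_-(j)|\,d^{-1}.
\end{equation}

It remains to see that $d$ is rarely small. The reason is that $\Psi_-$ grows
to the right while $\Psi_+$ decays. The number $d$ is the distance from
$\Psi_-(k)$ to the line $\C\Psi_+(k)$, so $|\Psi_-(k)-\zeta\Psi_+(k)|=d$ for
some $|\zeta|\le1$. Applying $T_z(k+m,k)$, $m\ge0$, we find
\[
|\Psi_-(k+m)|\le|\Psi_+(k+m)|+L^md .
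\]
Thus $d\le L^{-m}$ forces $|\Psi_-(k+m)|\le2$ or $|\Psi_+(k+m)|\ge1$. By
\eqref{weyl} for the pair $k,k+m$ and Markov's inequality,
\[
\p(d\le L^{-m})\le Ce^{-cm}.
\]
Hence $\E\,d^{-t}\le C$ for a sufficiently small $t\in(0,s]$. Now
\eqref{weyl}, \eqref{gamma}, and the Cauchy--Schwarz inequality prove the
theorem with the exponent $t/2$.
\end{proof}

\section{The Decoupling Estimate}\label{decsec}

Let $s$ be as in Theorem~\ref{fm}. For $z=E+i\eta\in D$ put
\[
Y_j=\sqrt\eta\,\|R_z\chi_j\|_{\HS}
=\Big(\eta\int_{J_j}\|G_z(\cdot,y)\|_2^2\,dy\Big)^{1/2}.
\]
Lemma~\ref{apriori} provides the deterministic bounds
\begin{equation}\label{det}
\|G_z(\cdot,y)\|_2\le C\eta^{-1},\qquad Y_j\le C\eta^{-1/2},\qquad
\int_IY_j^2\,dE\le C .
\end{equation}

\begin{Lemma}\label{spectral}
Inequality \eqref{overlap} holds for all $0<\eta\le\eta_0$ and all Borel
functions $h$ with $|h|\le1_I$.
\end{Lemma}

\begin{proof}
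Let $w(\lambda)=\eta\int_I|\lambda-E-i\eta|^{-2}\,dE$. Since $\eta\le|I|/2$, we
have $w\ge\pi/4$ on $I$, and so $|h/w|\le2$. By the spectral theorem,
\[
\chi_jh(H)\chi_k=\eta\int_I(R_z\chi_j)^*\,(h/w)(H)\,R_z\chi_k\,dE .
\]
Take norms.
\end{proof}

\begin{Lemma}\label{decouple}
For all $0<\eta\le\eta_0$ and $j,k\in\Z$,
\begin{equation}\label{dec}
\E\int_IY_jY_k\,dE\le C\big(\eta^{s/2}+\eta^{-1}e^{-c|j-k|}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $j\le k$ and $m=(j+k)/2$, and let $(\tilde q_n)$ be an independent copy of
$(q_n)$. Define $H^-$ by replacing $q_n$ with $\tilde q_n$ for $n>m$, and $H^+$
by making the same replacement for $n\le m$. Then $H^-$ and $H^+$ are
independent, and each is distributed like $H$. We mark the associated objects
with the same superscripts.

The resolvent identity for the form bounded perturbation $V-V^-$ reads
\[
G^-_z(\cdot,y)-G_z(\cdot,y)=\int G^-_z(\cdot,t)\,(V-V^-)(t)\,G_z(t,y)\,dt .
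\]
The function $V-V^-$ lives on the cells $J_n$ with $n>m$ and has $L^1$-norm at
most $C$ on each. For $y\in J_j$, Minkowski's inequality and \eqref{det} thus
bound the $L^2$-norm of the right side by $C\eta^{-1}\sum_{n>m}\Gamma_{nj}$.
Together with the second bound in \eqref{det}, this yields
\[
|Y_j-Y_j^-|\le C\eta^{-1/2}\min\Big\{1,\sum_{n>m}\Gamma_{nj}\Big\}
\le C\eta^{-1/2}\sum_{n>m}\Gamma_{nj}^{\,s}.
\]
In the same way, $|Y_k-Y_k^+|\le C\eta^{-1/2}\sum_{n\le m}\Gamma_{nk}^{\,s}$. By
Theorem~\ref{fm} both sums have expectation at most $Ce^{-c|j-k|}$. Using
\eqref{det} once more, and then independence and translation invariance, we
obtain
\begin{equation}\label{indep}
\E\,Y_jY_k\le\E\,Y_j^-Y_k^++C\eta^{-1}e^{-c|j-k|}
=(\E Y_0)^2+C\eta^{-1}e^{-c|j-k|}.
\end{equation}

Since $Y_0\le\sqrt\eta\,\sum_n\Gamma_{n0}$, Theorem~\ref{fm} also gives
$\E Y_0^s\le C\eta^{s/2}$. By the Cauchy--Schwarz inequality,
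\[
(\E Y_0)^2\le\E Y_0^s\cdot\E Y_0^{2-s}\le C\eta^{s/2}\big(1+\E Y_0^2\big).
\]
Insert this into \eqref{indep}, integrate over $E\in I$, and use the last bound
in \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $c$ as in \eqref{dec}, choose $\eta=\eta_0e^{-c|j-k|/2}$ and set
$Q_{jk}=2\int_IY_jY_k\,dE$. By Lemma~\ref{spectral}, $Q_{jk}$ dominates
$\|\chi_jh(H)\chi_k\|$. By Lemma~\ref{decouple},
$\E\,Q_{jk}\le Ce^{-sc|j-k|/4}$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{dynloc}]
Apply Theorem~\ref{main} with $h(\lambda)=e^{-it\lambda}1_I(\lambda)$. The
supremum in Theorem~\ref{dynloc} is at most $\sum_k\sum_j(|j|+2)^pQ_{jk}$,
where $k$ runs over the finitely many cells that meet $K$. This sum has finite
expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exploc}]
Cover $\R\setminus M$ by countably many compact intervals
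$I\subset\R\setminus M$. By Theorem~\ref{main}, almost surely
\begin{equation}\label{as}
\sum_je^{c|j|/2}Q_{jk}<\infty\qquad\text{for all $k$ and all these $I$,}
\end{equation}
where $c$ and $Q_{jk}$ depend on $I$.

The operators $R_z\chi_j$ are compact. The RAGE theorem \cite[Section~5.2]{T}
therefore applies: a vector $\psi$ lies in the closed span of the eigenfunctions
if $\sup_t\|1_{\{|x|>r\}}e^{-itH}\psi\|\to0$ as $r\to\infty$. By \eqref{as},
this condition holds for all $\psi=P_I\chi_k\phi$ with $\phi\in L^2$, and these
vectors span a dense subspace of $\ran P_I$. The countable set $M$ carries no
continuous measure, so the spectrum is pure point.

Let $u$ be a normalized eigenfunction with eigenvalue $E\in I$. Since $E$ is
simple, the choice $h=1_{\{E\}}$ gives
\[
\|\chi_ju\|\,\|\chi_0u\|\le Q_{j0}.
\]
A non-zero solution cannot vanish on an interval, so $\chi_0u\ne0$, and
$\|\chi_ju\|$ decays exponentially by \eqref{as}. As $u'\in L^2$,
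inequality \eqref{sobolev} turns this into pointwise exponential decay.

Finally, $M$ almost surely contains no eigenvalue, by the following argument of
Pastur \cite{P}. For fixed $E$ the projection $P_{\{E\}}$ has rank at most one,
so $\sum_j\E\|P_{\{E\}}\chi_j\|_{\HS}^2\le1$. By translation invariance all
terms of the sum are equal, and hence they vanish. Apply this to each of the
countably many $E\in M$.
\end{proof}

\appendix

\section{A Priori Estimates and Uniqueness of the Potential}

\begin{Lemma}\label{apriori}
Uniformly in $\omega$, $y\in\R$, $E\in I$, and $0<\eta\le1$,
\[
\|G_{E+i\eta}(\cdot,y)\|_2\le C\eta^{-1},\qquad
\eta\int_I\|G_{E+i\eta}(\cdot,y)\|_2^2\,dE\le C .
\]
\end{Lemma}

\begin{proof}
For $\phi\in W^{1,2}(\R)$ we have
\begin{equation}\label{sobolev}
\sup_{J_n}|\phi|^2\le\int_{J_n}\big(|\phi|^2+2|\phi\phi'|\big).
\end{equation}
Since $\int_{J_n}|V|\le C$, it follows that
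$\int|V||\phi|^2\le\frac12\|\phi'\|^2+C\|\phi\|^2$. So $H$ has form domain
$W^{1,2}(\R)$, and there is a non-random $E_0$ such that
\[
\|(H+E_0)^{1/2}\phi\|^2\ge\tfrac12\big(\|\phi\|^2+\|\phi'\|^2\big)
\ge\|\phi\|_\infty^2 .
\]
Hence $\phi(y)=\langle e_y,(H+E_0)^{1/2}\phi\rangle$ for some $e_y\in L^2$ with
$\|e_y\|\le1$. Taking $\phi$ in the range of $R_{\bar z}$ shows that
$G_z(\cdot,y)=(H+E_0)^{1/2}R_ze_y$. If $\sigma$ is the spectral measure of
$e_y$, then
\[
\|G_{E+i\eta}(\cdot,y)\|_2^2
=\int\frac{\lambda+E_0}{(\lambda-E)^2+\eta^2}\,d\sigma(\lambda)
\le C+C\int\frac{d\sigma(\lambda)}{(\lambda-E)^2+\eta^2},
\]
because the first integrand is bounded where ${\rm dist}(\lambda,I)\ge1$. Both
claims follow, as $\sigma(\R)\le1$.
\end{proof}

For a real $W\in L^1(0,\ell)$, let $\theta$ and $\varphi$ solve
$-u''+Wu=\kappa^2u$ with $\theta(0)=\varphi'(0)=1$ and
$\theta'(0)=\varphi(0)=0$. Variation of constants and Gronwall's lemma give the
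standard estimate
\begin{equation}\label{asymp}
|\theta(x)-\cos\kappa x|+|\varphi'(x)-\cos\kappa x|
+|\kappa\varphi(x)-\sin\kappa x|\le C_W\,\frac{e^{x|\im\kappa|}}{|\kappa|}
\end{equation}
for $0\le x\le\ell$ and complex $|\kappa|\ge1$. The next lemma is a form of the
Borg--Marchenko theorem. The proof is in the spirit of Bennewitz \cite{Ben}.

\begin{Lemma}\label{borg}
If two real potentials $W_1,W_2\in L^1(0,\ell)$ have the same transfer matrix
from $0$ to $\ell$ at every $z\in\C$, then $W_1=W_2$ almost everywhere.
\end{Lemma}

\begin{proof}
Write $z=\kappa^2$ and $\Delta=\varphi_1(\ell)=\varphi_2(\ell)$. The solution
$\tau_i=\Delta\theta_i-\theta_i(\ell)\varphi_i$ has $\tau_i(\ell)=0$ and
$\tau_i'(\ell)=-1$. Since $\theta_1(\ell)=\theta_2(\ell)$,
\[
\Delta\,(\varphi_1\theta_2-\varphi_2\theta_1)=\varphi_1\tau_2-\varphi_2\tau_1 .
\]
Fix $x$. By \eqref{asymp}, applied from both endpoints, the right side is
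$O(|\kappa|^{-2}e^{\ell|\im\kappa|})$. On the circles
$|\kappa|=(n+\frac12)\pi/\ell$ with $n$ large, \eqref{asymp} also gives
$|\Delta|\ge c|\kappa|^{-1}e^{\ell|\im\kappa|}$. By the maximum principle, the
entire function $z\mapsto(\varphi_1\theta_2-\varphi_2\theta_1)(x)$ vanishes.

Now take $z=0$. Away from the finitely many zeros of $\varphi_1\varphi_2$,
differentiating $\theta_1/\varphi_1=\theta_2/\varphi_2$ gives
$\varphi_1^2=\varphi_2^2$. So locally $\varphi_1=\pm\varphi_2$, and
$W_1=\varphi_1''/\varphi_1=\varphi_2''/\varphi_2=W_2$.
\end{proof}

\section{Furstenberg's Theorem}

We use the following version of Furstenberg's theorem \cite{F}; compare
\cite[Part~A, Chapters~II and III]{BL}. The proof is by the classical method of
unitary representations, which was applied to the Bernoulli-Anderson model in
\cite{SVW}.

\begin{Theorem}\label{furst}
Let $g_1,g_2,\dots$ be i.i.d.\ in ${\rm SL}(2,\R)$ with $\|g_i\|\le L$, and let
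$U_n=g_n\cdots g_1$. Suppose that no probability measure on $P(\R^2)$ is
invariant under all matrices in the support of the law of $g_1$. Then for some
$n$,
\[
\inf\big\{\E\log|U_nv|:\ v\in\R^2,\ |v|=1\big\}>0 .
\]
\end{Theorem}

\begin{proof}
Let $Z$ be either $\R^2\setminus\{0\}$ with Lebesgue measure or $P(\R^2)$ with
counting measure. (In the second case, elements of $L^2(Z)$ have countable
support, so measurability and Fubini's theorem pose no problem.) Both measures
are invariant under ${\rm SL}(2,\R)$. Hence $(S\phi)(x)=\E\,\phi(g_1x)$ is a
contraction on $L^2(Z)$, and $(S^n\phi)(x)=\E\,\phi(U_nx)$.

We claim that $S$ has spectral radius less than one. If not, some $\zeta$ with
$|\zeta|=1$ is a boundary point of its spectrum, and there are unit vectors
$\phi_i$ with $S\phi_i-\zeta\phi_i\to0$. Then
\[
\E\,\|\phi_i\circ g_1-\zeta\phi_i\|^2
=2-2\re\langle\zeta\phi_i,S\phi_i\rangle\to0 .
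\]
Let $\nu_i$ be the probability measure on $P(\R^2)$ induced by $|\phi_i|^2$.
Along a subsequence, $\nu_i\to\nu$ weakly and
$\|\phi_i\circ g-\zeta\phi_i\|\to0$ for almost every value $g$ of $g_1$. For
such $g$ we have $g\nu_i-\nu_i\to0$ in total variation, so $g\nu=\nu$. By
continuity this holds for all $g$ in the support, contrary to the hypothesis.

Thus $\|S^n\|\le C\rho^n$ with some $0<\rho<1$, for both choices of $Z$. If
$\phi_r$ is the characteristic function of the disc of radius $r$ about $0$,
then
\[
\pi\,\p(\|U_n\|\le r)\le\langle\phi_1,S^n\phi_r\rangle\le\pi rC\rho^n .
\]
Take $r=\rho^{-n/2}$. Testing $S^n$ also on the characteristic functions of two
points of $P(\R^2)$, we arrive at
\begin{equation}\label{two}
\p\big(\|U_n\|\le\rho^{-n/2}\big)\le C\rho^{n/2},\qquad
\p\big(\langle w,U_nv\rangle=0\big)\le C\rho^n
\end{equation}
for all unit vectors $v,w\in\R^2$.

Given $\varepsilon>0$, fix $m$ with $C\rho^m<\varepsilon$. There is $\delta>0$
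such that $\p(|\langle w,U_mv\rangle|\le\delta)\le\varepsilon$ for all unit
$v,w$. Otherwise we could let $\delta\to0$ along convergent sequences of $v$
and $w$, and Fatou's lemma would contradict \eqref{two}. Write
$U_{n+m}=U'U_m$, where $U'$ is independent of $U_m$ and distributed like $U_n$.
The singular value decomposition provides a unit vector $w=w(U')$ with
$|U'x|\ge\|U'\|\,|\langle w,x\rangle|$ for all $x$. Hence, for each unit $v$,
\[
|U_{n+m}v|\ge\delta\rho^{-n/2}
\]
outside an event of probability at most $\varepsilon+C\rho^{n/2}$. On that
event we still have $|U_{n+m}v|\ge L^{-n-m}$. Therefore
\[
\liminf_{n\to\infty}\frac1n\inf_{|v|=1}\E\log|U_{n+m}v|
\ge\frac{1-\varepsilon}{2}\log\frac1\rho-\varepsilon\log L,
\]
which is positive for small $\varepsilon$.
\end{proof}

\end{document}
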